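\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem*{Prob}{Problem}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\hZ{\widehat{\mathbb Z}}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\A{\mathcal A}
\def\cS{\mathcal S}
\def\cF{\mathcal F}
\def\n{{\bf n}}
\def\1{{\bf 1}}
\def\pmod #1{\ ({\rm mod}\ #1)}

\begin{document}

\title[Two squares and powers of $2$]{On the integers of the form
$p_1^2+p_2^2+2^{n_1}+\cdots+2^{n_k}$ and $b_1^2+b_2^2+2^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that almost all positive integers are sums of two squares of
primes and a bounded number of powers of $2$. We also show that, when
$j$ of the two squares must be squares of primes, a local--global
principle for the density holds with $j+1$ powers of $2$ and fails with
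$j$. In particular, the integers $b_1^2+b_2^2+2^n$ have a natural
density, and it lies between $0.49999$ and $1/2$.
\end{abstract}
\maketitle

\section{Introduction}

Two classical facts describe the integers $p+2^n$ with $p$ prime.
Romanoff \cite{Ro} showed in 1934 that their lower density is positive,
and Erd\H os \cite{Er} used a cover of $\Z$ to show that they miss a whole
residue class of odd numbers. Gallagher \cite{Ga} proved that the
proportion of odd integers which are a prime plus $k$ powers of $2$ tends
to $1$ as $k\to\infty$. To our knowledge it is open whether a fixed $k$
gives proportion $1$.

The same questions have been studied with two squares in place of the
prime. For $j\in\{0,1,2\}$ and $k\ge1$, let $\cS_{j,k}$ be the set of
\begin{equation}\label{form}
x_1^2+x_2^2+2^{n_1}+\cdots+2^{n_k},
\end{equation}
where all variables are non-negative integers and $x_i$ is prime for
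$i\le j$. Liu, Liu and Zhan \cite{LLZ} for $j=2$, and Pan and Zhang
\cite{PZ} for $j=1$, obtained the analogue of Romanoff's theorem:

\medskip
{\it The set $\cS_{j,j}$ has positive lower density.}
\medskip

\noindent Pan and Zhang proved the same for $b_1^2+b_2^2+2^{n^2}$ (see
also \cite{Wa}). They found residue classes with odd modulus missed by
these integers and by $\cS_{1,1}$, and they ended by asking whether
$\cS_{0,1}$ also misses such a class.

Crocker \cite{Cr} found infinitely many integers which are not sums of two
squares and at most two powers of $2$. Platt and Trudgian \cite{PT} asked
for estimates of the densities with one and with two powers. They noted
that at least $1/72$ of all integers are missed with at most one power,
and Burns \cite{Bu} raised this to about $12\%$.

Romanoff's method gives positive density but does not identify the
density. Our first result reaches density one with a fixed number of
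powers. As far as we know, it is new even for unrestricted squares.

\begin{Thm}\label{one}
There is an absolute constant $K$ such that all but $o(N)$ of the positive
integers up to $N$ are sums of two squares of primes and at most $K$ powers
of $2$.
\end{Thm}

Next we ask how many powers are needed before congruences become the only
obstruction. Large powers of $2$ are $2$-adically small, so we restrict
attention to
\begin{gather*}
\A_0=\{2^i(4m+1):\,i,m\ge0\},\\
\A_1=\{m\ge1:\,m\equiv1,2,5\pmod 8\},\qquad
\A_2=\{m\ge1:\,m\equiv2\pmod 8\}.
\end{gather*}
These sets have densities $c_0=1/2$, $c_1=3/8$ and $c_2=1/8$. For odd $W$,
call a class modulo $W$ {\it soluble} if it contains a number \eqref{form}
in which, for $i\le j$, we only require $(x_i,W)=1$. Let $\delta_{j,k}$ be
the infimum, over all odd $W$, of the proportion of soluble classes.

\begin{Thm}\label{lg}
Let $j\in\{0,1,2\}$ and $k\ge j+1$. Then $\cS_{j,k}\cap\A_j$ has natural
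density $c_j\delta_{j,k}$.
\end{Thm}

This applies to
$$
b_1^2+b_2^2+2^n,\qquad p^2+b^2+2^{n_1}+2^{n_2},\qquad
p_1^2+p_2^2+2^{n_1}+2^{n_2}+2^{n_3}.
$$
In each case the number of powers is best possible. For $j=0$ this holds
because sums of two squares have density zero. The other two cases concern
the sets of \cite{PZ} and \cite{LLZ}.

\begin{Thm}\label{sharp}
For $j=1,2$, the upper density of $\cS_{j,j}\cap\A_j$ is strictly less than
$c_j\delta_{j,j}$.
\end{Thm}

Finally we answer Platt and Trudgian's question for one power, and connect
it with the question of Pan and Zhang. Recall that $p$ is a Wieferich prime
if $p^2\mid2^{p-1}-1$.

\begin{Thm}\label{two}
The integers $b_1^2+b_2^2+2^n$ have a natural density $\Delta$, and
$$0.49999<\Delta\le1/2.$$
We have $\Delta=1/2$ if and only if they meet every residue class with odd
modulus. If they miss a class with odd modulus $W$, then $W$ is divisible
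by the square of a Wieferich prime greater than $6.7\times10^{15}$.
\end{Thm}

No Wieferich prime of that size is known. We cannot exclude one, so we do
not settle the question of Pan and Zhang completely.

Theorem \ref{lg} is proved by the circle method. As in \cite{Ga}, the
exponential sum over powers of $2$ is large only on a set of small measure.
We show that the minor arcs in this set carry almost none of the fourth
moment of the sum over prime squares. For this we use a modulus with about
$C\log\log N$ prime factors. Such a modulus occurs in the recent preprint
\cite{Lag}, and together with Gowers norms in \cite{Four}; Lemma
\ref{large} belongs to the same circle of ideas. A zero--one law then shows
that the singular series is positive almost everywhere outside the
insoluble classes.

For Theorem \ref{one} we must show that no insoluble class exists when $k$
is large. We combine sum--product estimates with an induction in the style
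of the Lov\'asz local lemma. The congruences are ordered by the largest
prime factors of their moduli, as in the work on covers in \cite{Ho,BBMST}.

The letter $p$ always denotes a prime, $e(\alpha)=e^{2\pi i\alpha}$, $v_p$
is the $p$-adic valuation, and $|E|$ is the measure of $E$. The letters
$\tau,\omega,\mu,\phi,\Lambda$ denote the usual arithmetic functions.
Implied constants may depend on parameters that have been fixed.

\section{Proof of Theorem \ref{lg}}

Let $N$ be large, and put
$$X=\sqrt N,\qquad L=\log N,\qquad \eta=\exp(-(\log L)^2).$$
For a real function $a$ supported on the integers in $[1,X]$, write
$$
T_a(\alpha)=\sum_xa(x)e(\alpha x^2),\qquad
\|a\|_{U^3}^8=X^{-4}\sum_{x\in\Z,\,{\bf h}\in\Z^3}\
\prod_{{\bf i}\in\{0,1\}^3}a(x+{\bf i}\cdot{\bf h}).
$$

\begin{Lem}\label{large}
Suppose that $|a|\le1$, that $\|a\|_{U^3}\le\eta$, and that $a(x)=0$
whenever $x$ has a prime factor at most $L$. If $E\subseteq\mathbb R/\Z$
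and $|E|\le\eta$, then for every fixed $A>0$,
$$\int_E|T_a|^4\ll NL^{-A}.$$
\end{Lem}

\begin{proof}
Let $\nu=\lceil20(A+3)\log L\rceil$, and let $q$ be the product of the
first $\nu$ primes greater than $21$. These primes are less than $L$, and
$q=\eta^{-o(1)}$. Put $\hat b(\xi)=\sum_ub(u)e(\xi u/q)$. We claim that if
$b:\Z/q\Z\to\mathbb C$ is supported on the squares, then
\begin{equation}\label{energy}
\sum_\xi|\hat b(\xi)|^4\le3^{-\nu}q^2\|b\|_2^4
=3^{-\nu}\Big(\sum_\xi|\hat b(\xi)|^2\Big)^2.
\end{equation}
Modulo a prime $p$, a non-zero residue is a difference of two elements of
the set of squares in at most $(p+3)/4$ ways. For $p>21$ the
Cauchy--Schwarz inequality therefore gives
$$
\sum_\xi|\hat b(\xi)|^4=p\sum_h\Big|\sum_ub(u+h)\overline{b(u)}\Big|^2
\le p\Big(1+\frac{p+3}4\Big)\|b\|_2^4\le\frac{p^2}3\|b\|_2^4.
$$
By Minkowski's inequality, $\ell^2\to\ell^4$ bounds multiply under tensor
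products. So \eqref{energy} follows from the Chinese remainder theorem.

Take $b(u)=\sum_{x^2\equiv u\ (q)}a(x)e(\alpha x^2)$, so that
$\hat b(\xi)=T_a(\alpha+\xi/q)$ and
$$
\sum_\xi|\hat b(\xi)|^2=q\sum_{q\mid h}\rho(h)e(h\alpha),\qquad
\rho(h)=\sum_{x^2-y^2=h}a(x)a(y).
$$
Integrate \eqref{energy} over $E+q^{-1}\Z$, a set of measure at most
$q\eta$. Separating $h=0$ and using Parseval's identity, we get
\begin{equation}\label{rho}
\int_E|T_a|^4\ll q^2\eta N+3^{-\nu}q\sum_{h>0,\ q\mid h}\rho(h)^2.
\end{equation}

Suppose that $x>y$ lie in the support of $a$ and $q\mid x^2-y^2$. Both are
coprime to $2q$. Hence $x-y=2q_1u$ and $x+y=2q_2v$ for a unique
factorization $q=q_1q_2$, and $x^2-y^2=4quv$. Put
$$B(u,v)=\sum_{q_1q_2=q}a(q_2v+q_1u)a(q_2v-q_1u).$$
Two applications of the Cauchy--Schwarz inequality give
$$
\sum_{h>0,\ q\mid h}\rho(h)^2\le\sum_{u,v\ge1}\tau(u)\tau(v)B(u,v)^2
\le(\Sigma_1\Sigma_2)^{1/2},
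$$
where
$$\Sigma_1=\sum_{u,v\in\Z}B(u,v)^2,\qquad
\Sigma_2=\sum_{u,v\ge1}\tau(u)^2\tau(v)^2B(u,v)^2.$$
A term of $B$ vanishes unless $|u|\le X/q_1$ and $|v|\le X/q_2$. Thus
$\Sigma_2\ll4^\nu NL^6/q$. Likewise, when $B^2$ is expanded, equal
factorizations contribute $O(2^\nu N/q)$ to $\Sigma_1$.

Two distinct factorizations contribute
$\sum_{|u|,|v|\le X}\prod_{i=1}^4a(l_i(u,v))$, where the $l_i$ are pairwise
non-proportional linear forms with coefficients of size at most $q$. Work
modulo a prime in $[10qX,20qX]$. There is no wrap-around, and the forms
remain pairwise non-proportional. Expand the two cutoffs in Fourier series,
at a cost $O(L^2)$, and absorb each character into the factors with $i=1,2$.
The generalized von Neumann inequality (three applications of
Cauchy--Schwarz) bounds each resulting average by $\|a\|_{U^3}$. So this
contribution is $O(q^2NL^2\eta)$, and $\Sigma_1\ll2^\nu N/q$.

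Now \eqref{rho} is $\ll q^2\eta N+(\sqrt8/3)^\nu NL^3$. Since
$\log(3/\sqrt8)>1/20$, the lemma follows.
\end{proof}

Let $M=\lfloor L/10\rfloor$, and define
\begin{gather*}
S(\alpha)=\sum_{p\le X}(\log p)e(\alpha p^2),\qquad
\theta(\alpha)=\sum_{1\le x\le X}e(\alpha x^2),\\
G(\alpha)=\frac1M\sum_{M<n\le2M}e(2^n\alpha),\qquad
H(\alpha)=\min_{q\ge1}\big(q+N\|q\alpha\|\big).
\end{gather*}
Dirichlet's theorem gives $H\le2X$. For fixed $0<\lambda<1$, let
$E_\lambda=\{\alpha:|G(\alpha)|>\lambda\}$.

\begin{Lem}\label{digits}
There is $c=c(\lambda)>0$ such that $|E_\lambda|\ll N^{-c}$ and
$$|E_\lambda\cap\{H\le Q\}|\ll Q^{2-c}/N\qquad(1\le Q\le4X).$$
\end{Lem}

\begin{proof}
Put $G_l(\alpha)=l^{-1}\sum_{0\le i<l}e(2^i\alpha)$. Given $2^{i+1}\alpha$
modulo $1$, the conditional mean of $e(2^i\alpha)$ is zero. Azuma's
inequality, applied to real and imaginary parts, gives
\begin{equation}\label{azuma}
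|\{|G_l|>u\}|\le4e^{-u^2l/4}.
\end{equation}
This proves the first assertion.

Let $d\le4X$ be odd and large in terms of $\lambda$, and let
$l=\lfloor\lambda(\log d)/100\rfloor$. The mean of $G_l(2^n\alpha)$ over
$M<n\le2M$ differs from $G(\alpha)$ by at most $2l/M\le\lambda/4$. So if
$\alpha\in E_\lambda$, then $|G_l(2^n\alpha)|>\lambda/2$ for a proportion
at least $\lambda/4$ of these $n$. Since $|G_l'|\le2\pi2^l$, each point
where $|G_l|>\lambda/2$ is the centre of an interval of length $1/d$ on
which $|G_l|>\lambda/4$. Multiplication by $2^n$ permutes $d^{-1}\Z/\Z$.
Hence \eqref{azuma} shows that $E_\lambda$ occupies a proportion at most
$$16\lambda^{-1}e^{-\lambda^2l/64}\ll d^{-c'}$$
of every coset of $d^{-1}\Z/\Z$, where $c'=c'(\lambda)>0$. For bounded $d$
the bound $O(d^{-c'})$ is trivial.

The set $\{H\le Q\}$ is covered by the sets $\{\|q\alpha\|\le Q/N\}$ with
$q\le Q$. Each has measure $2Q/N$ and is invariant under translation by
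$1/d$, where $d$ is the odd part of $q$. Only $O(Q^{1/2}\log2Q)$ values of
$q$ have $d\le Q^{1/2}$. For the others, $E_\lambda$ occupies a proportion
$O(Q^{-c'/2})$ of the set.
\end{proof}

Put $z=\exp((\log X)^{1/10})$, $P=\prod_{p<z}p$, and
$$\widetilde\Lambda(x)=\frac P{\phi(P)}\1_{(x,P)=1}
\big(1-x^{\beta-1}\widetilde\chi(x)\big).$$
Here $\widetilde\chi$ is the possible exceptional real character of modulus
at most $z$, and $\beta<1$ is its Siegel zero. If there is none, the last
factor is $1$.

\begin{Lem}[Leng {\cite[Theorem 2]{Le}}]\label{leng}
For an absolute constant $c>0$,
$$\|(\Lambda-\widetilde\Lambda)\1_{[1,X]}\|_{U^3}\ll\exp(-L^c).$$
\end{Lem}

\begin{Lem}\label{minor}
There is $c=c(\lambda)>0$ such that, uniformly for $Q\ge1$,
$$\int_{E_\lambda\cap\{H>Q\}}\big(|S|^4+|\theta|^4\big)\ll N(Q^{-c}+L^{-1}).$$
\end{Lem}

\begin{proof}
By Lemma \ref{digits} and a dyadic decomposition in $H$, the fourth power
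of a function makes an acceptable contribution wherever the function is
\begin{equation}\label{pointwise}
\ll XH^{-1/2+\epsilon}\quad\text{for every fixed }\epsilon>0.
\end{equation}
For $\theta$ this holds everywhere, by \cite[Theorem 4.1]{Va} and the usual
bounds for Gauss sums and integrals. For $S$ it follows from the
Siegel--Walfisz theorem when $H$ is at most a fixed power of $L$. Ren
\cite[Theorem 1.1]{Re} gives
$$S\ll(\tau(q)L)^{O(1)}\big(X^{1/2}H^{1/2}+X^{4/5}+XH^{-1/2}\big),$$
where $q$ attains the minimum defining $H$. This extends \eqref{pointwise}
for $S$ to $H\le X^{1/3}$.

For $H>X^{1/3}$ write $S=T_a+T_{\Lambda^\sharp}+T_g$, with the following
functions on $[1,X]$. First,
$$a(x)=(\log x)\1_{x\ {\rm prime},\ x\ge z}-\widetilde\Lambda(x).$$
This agrees with $\Lambda-\widetilde\Lambda$ at all but $O(X^{1/2})$
points. By Lemmas \ref{digits} and \ref{leng}, Lemma \ref{large} applies to
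$a/L$ and $E_\lambda$. So $\int_{E_\lambda}|T_a|^4\ll N/L$.

Next, obtain $\Lambda^\sharp$ from $\widetilde\Lambda$ by replacing
$\1_{(x,P)=1}$ with the upper bound sieve of the fundamental lemma, with
level $\exp(\sqrt L)$ and coefficients bounded by $1$. Expand the periodic
factors in additive characters and remove $x^{\beta-1}$ by partial
summation. This gives
$$
T_{\Lambda^\sharp}(\alpha)\ll X^{o(1)}\sup_{\xi\in\mathbb R,\ Y\le X}
\Big|\sum_{x\le Y}e(\alpha x^2+\xi x)\Big|\ll X^{1+o(1)}H^{-1/2}.
$$
The last step is Weyl's inequality, with a denominator $q\le2N/H$ such that
$\|q\alpha\|\le H/2N$; the definition of $H$ forces $q\ge H/2$. Thus
$T_{\Lambda^\sharp}$ satisfies \eqref{pointwise} for $H>X^{1/3}$.

The remainder satisfies $|g(x)|\ll L\tau(x)$, and the fundamental lemma
gives $\sum|g(x)|\ll X\exp(-L^{1/3})$. Hence
$\sum g^4\le(\sum|g|\sum|g|^7)^{1/2}\ll XL^{-A}$ for every $A$. Let $r(m)$
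count the representations of $m$ as a sum of two squares. Then
$$
\int_0^1|T_g|^4\le\sum_{x,y}r(x^2+y^2)g(x)^2g(y)^2
\le\Big(\sum_{m\le2N}r(m)^3\Big)^{1/2}\sum_xg(x)^4\ll\frac NL.\qedhere
$$
\end{proof}

For odd $d$, let $t(d)$ be the order of $2$ modulo $d$. Let $t_y(d)$ be the
largest divisor of $t(d)$ whose prime factors all exceed $y$. Note that at
most $m$ primes satisfy $t(p)=m$.

\begin{Lem}\label{orders}
Fix $A,C\ge1$. Uniformly for $x,y\ge2$,
\begin{gather}
\#\{x<p\le2x:\,t_y(p)\le p^{1/6}\}\ll
\frac x{\log x}\Big(\frac{\log y}{\log x}\Big)^A,\label{ord1}\\
\sum_{d:\ p\mid d\Rightarrow p>y}\frac{\mu^2(d)C^{\omega(d)}}{d\,t_y(d)}\ll1.
\label{ord2}
\end{gather}
\end{Lem}

\begin{proof}
For \eqref{ord1} we may assume that $A$ is an integer and
$y\le x^{1/(4A)}$. Only $O(x^{2/3})$ of the primes counted have
$t(p)\le p^{1/3}$. The others satisfy
$\sum_{m\mid p-1}\Lambda(m)>\frac16\log x$, where $m$ runs over powers of
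primes up to $y$. Expand the $A$-th power of this sum and sum over
$x<p\le2x$. There are at most $x^{1/4+o(1)}$ tuples $(m_1,\dots,m_A)$. Those
with least common multiple above $x^{1/2}$ therefore contribute at most
$x^{3/4+o(1)}$. By the Brun--Titchmarsh inequality the rest contribute
$$
\ll\frac x{\log x}\sum\frac{\Lambda(m_1)\cdots\Lambda(m_A)}
{\phi([m_1,\dots,m_A])}\ll\frac x{\log x}(\log y)^A.
$$
Here we grouped powers of the same prime and used
$\sum_{p\le y}(\log p)^i/p\ll(\log y)^i$. Markov's inequality gives
\eqref{ord1}.

Let $T\ge1$. Treat $p\le T^6$ trivially, and apply \eqref{ord1} with $A=1$
to the larger primes. We find that
$$\sum_{p>y,\ t_y(p)\le T}\frac1p\le\log\log3T+O(1).$$
So the sum of $\mu^2(d)C^{\omega(d)}/d$ over the $d$ in \eqref{ord2} with
$t_y(d)\le T$ is $O((\log3T)^C)$. Dyadic summation in $T$ proves
\eqref{ord2}.
\end{proof}

Let $h$ be the difference of two sums of one or two powers of $2$, with
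exponents independent and uniform in $(M,2M]$. For odd $d$ we have
$\PP(d\mid h)\le1/t(d)+1/M$. If $h\neq0$, then
$\prod_{p\mid h,\,p>L}(1+1/p)=1+o(1)$, while $\prod_{p\le L}(1+1/p)=o(M)$.
Hence for fixed $y\ge0$,
\begin{equation}\label{rom}
\E\,\1_{h\neq0}\sum_{\substack{d\mid h\\ 2\nmid d,\ d>y}}\frac{\mu^2(d)}d
\le\sum_{2\nmid d,\ d>y}\frac{\mu^2(d)}{d\,t(d)}+o(1).
\end{equation}
The series is Romanoff's, and it converges by \eqref{ord2}. Now write
$$F_j=\frac4\pi S^j\theta^{2-j}=\sum_mr_j(m)e(m\alpha),\qquad
F_jG^k=\sum_mR(m)e(m\alpha).$$
Thus $R(m)>0$ implies $m\in\cS_{j,k}$.

\begin{Lem}[Rieger \cite{Ri}; Liu, Liu and Zhan \cite{LLZ}; Pan and Zhang
\cite{PZ}]\label{known}
For $j=1,2$ and $1\le h\le N$,
$$\sum_mr_j(m)^2\ll NL^j,\qquad
\sum_mr_j(m)r_j(m+h)\ll N\prod_{p\mid h}\Big(1+\frac1p\Big).$$
\end{Lem}

With $j\le2$ powers in each sum, $\PP(h=0)\ll M^{-j}$. So Lemma \ref{known}
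and \eqref{rom} give
\begin{equation}\label{second}
\int_0^1|F_j|^2|G|^{2j}\ll N\qquad(j=1,2).
\end{equation}

We turn to the singular series. Give $\hZ=\prod_p\Z_p$ its Haar probability
measure. For $n\in\hZ$, define $2^n\in\Z_p$ by continuity when $p$ is odd,
and set $2^n=0$ in $\Z_2$. The component of $2^n$ at $p$ depends only on
the components of $n$ at primes up to $p$. Let $\n$ be uniform in $\hZ^k$,
and put $s(\n)=2^{n_1}+\cdots+2^{n_k}$.

Let $f_p$ be the density on $\Z_p$ of $x_1^2+x_2^2$, where the $x_i$ are
independent, uniform in $\Z_p^*$ for $i\le j$, and uniform in $\Z_p$
otherwise. The function $f_2$ is bounded, and it is positive exactly on the
$2$-adic classes which define $\A_j$. For odd $p$, put
$\chi=(\frac{-1}p)$ and $\psi(x)=(\frac xp)$. For $j=0$ we have
$f_p(x)=(1-\chi/p)\sum_{0\le i\le v_p(x)}\chi^i$. For $j=1,2$, counting
modulo $p$ and Hensel's lemma give
\begin{equation}\label{fp}
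f_p(x)=\frac1p\Big(1-\frac1p\Big)^{-j}\times
\begin{cases}p-\chi-j-j\psi(x),&p\nmid x,\\ (p-1)(1+\chi),&p\mid x.\end{cases}
\end{equation}
In all cases $f_p-1$ has mean zero, is $O(1/p)$ on the units, and satisfies
$\int_{p\Z_p}(f_p-1)^2\ll1/p$. So the continuous function
$\gamma_p(h)=\int f_p(x)f_p(x+h)\,dx$ satisfies
\begin{equation}\label{gamma}
\gamma_p(h)\le1+Cp^{-2}+Cp^{-1}\1_{p\mid h}
\end{equation}
with an absolute constant $C$. For $x\in\hZ$ and $y\ge2$, let
$$\sigma_y(x)=\E_\n\prod_{p\le y}f_p(x-s(\n)).$$

\begin{Lem}\label{zeroone}
For all $j\in\{0,1,2\}$ and $k\ge1$, the functions $\sigma_y$ converge in
$L^2(\hZ)$ to a function $\sigma$, and $|\{\sigma>0\}|=c_j\delta_{j,k}>0$.
\end{Lem}

\begin{proof}
Let $\cF_y$ be generated by the components of $x$ at primes up to $y$. The
$\sigma_y$ form a martingale of mean $1$. Fix these components, with
$0<\sigma_y(x)<\infty$. Let $\n,\n'$ be independent, each with density
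$\sigma_y(x)^{-1}\prod_{p\le y}f_p(x-s(\n))$, and put $h=s(\n)-s(\n')$. The
components of $n_1$ at primes above $y$ are still uniform and independent
of everything else. Varying only these gives $\PP(d\mid h)\le1/t_y(d)$. By
\eqref{gamma} and \eqref{ord2}, for $y'>y$,
$$
\E(\sigma_{y'}^2\mid\cF_y)=\sigma_y^2\ \E\prod_{y<p\le y'}\gamma_p(h)
\le C_0\sigma_y^2,
$$
where $C_0$ is absolute. The case $y=2$ proves convergence in $L^2$.
Letting $y'\to\infty$ and using the Cauchy--Schwarz inequality, we get
$$\PP(\sigma>0\mid\cF_y)\ge1/C_0\quad\text{on }\{\sigma_y>0\}.$$
By L\'evy's zero--one law, $\sigma>0$ almost everywhere on
$\bigcap_y\{\sigma_y>0\}$.

Let $\mathcal U$ be the set of $x$ with $f_2(x)>0$ whose class is soluble
for every odd modulus. Then $|\mathcal U|=c_j\delta_{j,k}$, and $\sigma=0$
almost everywhere outside $\mathcal U$. It remains to show that
$\sigma_y>0$ on $\mathcal U$. For $j\ge1$ this is clear, since $f_p$ depends
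only on the residue modulo $p$ when $p$ is odd.

Let $j=0$. By compactness there is an $\n$ such that, for each
$p\equiv3\pmod4$ up to $y$, the element $x-s(\n)$ of $\Z_p$ is zero or has
even valuation. Add $m=\prod_{p\le y}p^{e_p}$ to $n_1$, with all $e_p$
large. For odd $p\le y$ we have $v_p(2^m-1)=e_p+v_p(2^{t(p)}-1)$, and we
choose $e_p$ to make this even. All the valuations in question are now
finite and even. This persists in a neighbourhood of the new $\n$, so
$\sigma_y(x)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lg}]
If a member of $\cS_{j,k}$ lies in an insoluble class modulo $W$, then one
of its $j$ prime variables divides $W$. For fixed $W$ there are $O(XL^k)$
such members up to $N$. Hence the upper density of $\cS_{j,k}\cap\A_j$ is
at most $c_j\delta_{j,k}$.

For any $W$, let $\sigma^{(W)}(x)$ be the mean of $\sigma$ over the class
of $x$ modulo $W$. The powers $2^n$ with $M<n\le2M$ are at most $N^{1/7}$,
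and they converge in distribution to $2^n$ with $n$ uniform in $\hZ$. So the
prime number theorem for progressions gives the following, for fixed $W$
and $\kappa>0$.
\begin{itemize}
\item[$(*)$] The mean of $R(m)$ over $m\equiv x\pmod W$ in any subinterval
of $[1,N]$ of length at least $\kappa N$ is $\sigma^{(W)}(x)+o(1)$.
\end{itemize}
We claim that, with $W=w!$,
\begin{equation}\label{approx}
\lim_{w\to\infty}\limsup_{N\to\infty}\frac1N\sum_{1\le m\le N/2}
|R(m)-\sigma^{(W)}(m)|=0.
\end{equation}

The case $j=0$ is Lemma \ref{jzero} below. Let $j\ge1$ and $\epsilon>0$.
Since $k\ge j+1$, \eqref{second} shows that the integral of $|F_jG^k|^2$
outside $E_\lambda$ is $O(\lambda^2N)$, with an absolute constant. Choose
$\lambda$ small and then $Q$ large. By Lemma \ref{minor}, for large $N$,
$$\int_{\{H>Q\}}|F_jG^k|^2\le\epsilon N.$$
Let $w\ge Q$, $W\mid h$ and $0\le h\le\kappa N$. On $\{H\le Q\}$ we have
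$\|h\alpha\|\le\kappa Q$. For small enough $\kappa<1/2$, Parseval's identity
and \eqref{second} give
$$\sum_m|R(m+h)-R(m)|^2\le4\epsilon N+O(\kappa^2Q^2N)\le5\epsilon N.$$
Averaging over $h$ and applying $(*)$, we obtain
$$\sum_{1\le m\le N/2}|R(m)-\sigma^{(W)}(m)|^2\le(5\epsilon+o(1))N.$$
This proves \eqref{approx}.

Fix $u>0$. By \eqref{approx}, the integers $m\notin\cS_{j,k}$ with
$\sigma^{(W)}(m)>u$ have upper density tending to $0$ as $w\to\infty$. The
integers $m\in\A_j$ with $\sigma^{(W)}(m)>u$ have density
$|\{f_2>0,\ \sigma^{(W)}>u\}|$, and $\sigma^{(W)}\to\sigma$ in $L^2$. So the
lower density of $\cS_{j,k}\cap\A_j$ is at least $|\{\sigma>u\}|$. Let
$u\to0$ and apply Lemma \ref{zeroone}.
\end{proof}

\section{Proof of Theorems \ref{one} and \ref{sharp}}

To rule out insoluble classes we must control the primes modulo which $2$
has very small order. We use the following consequence of \cite{BGK} and
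\cite{Sh}.

\begin{Lem}\label{sp}
For each $A\ge1$ there are $k_0$ and $t_0$ with the following property. Let
$k\ge k_0$, and let $\Gamma$ be a subgroup of $\mathbb F_p^*$ with
$|\Gamma|\ge t_0$. If $g_1,\dots,g_k$ are independent, each uniform on a
coset of $\Gamma$, then for every $x$,
$$\PP(g_1+\cdots+g_k=x)\le2/p+|\Gamma|^{-A}.$$
\end{Lem}

\begin{proof}
Put $\Phi(\xi)=|\Gamma|^{-1}|\sum_{g\in\Gamma}e(\xi g/p)|$. By Fourier
inversion and H\"older's inequality, the probability is at most
$p^{-1}\sum_\xi\Phi(\xi)^k$. If $p\le|\Gamma|^{A+1}$, the theorem of
Bourgain, Glibichuk and Konyagin \cite{BGK} gives $\Phi(\xi)\ll p^{-c(A)}$
for $\xi\neq0$, which suffices. For larger $p$ we use Shkredov's bound
\cite[Section 4]{Sh}. For fixed $i\ge2$ and large $|\Gamma|$, it gives
$$\frac1p\sum_\xi\Phi(\xi)^{2^{i+1}}\ll
(\log|\Gamma|)^{4i}\big(p^{-1}+|\Gamma|^{-(i+1)/2}\big).$$
Take $i\ge2A+1$ and $k_0\ge2^{i+1}$.
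\end{proof}

\begin{Lem}\label{nocover}
For all sufficiently large $k$ we have $\delta_{2,k}=1$.
\end{Lem}

\begin{proof}
Fix an integer $x$; every estimate below is uniform in $x$. Let $\n$ be
uniform in $\hZ^k$. For $p\ge7$, let $B_p$ be the event $p\mid x-s(\n)$. For
$p=3,5$, let it be the event $x-s(\n)\not\equiv2\pmod p$. Outside $B_p$,
\eqref{fp} shows that $x-s(\n)$ is a sum of two squares of units in $\Z_p$.

Let $b(p)$ be the largest prime factor of $t(p)$. The event $B_p$ depends
only on the components of $\n$ at primes up to $b(p)$. For a prime $q$, put
$$V_q=\PP\big(\text{no $B_p$ with $b(p)<q$ occurs}\big).$$
Then $V_2=1$. It suffices to prove that $V_q>0$ for all $q$, since any
$\n$ can be approximated by non-negative integers.

If $y\le b(p)<y^2$, then $p>y$ and $t_{y^2}(p)=1$. So \eqref{ord1} gives an
absolute constant $C_1$ with
\begin{equation}\label{C1}
\sum_{y\le b(p)<y^2}\frac1p\le C_1\qquad(y\ge2).
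\end{equation}
Put $C_2=30e^{6C_1+2}$. We shall choose $0<\epsilon<1/6$, then a large prime
$q_0$, and then $k$. To each $p$ with $b(p)\ge q_0$ attach a prime
$a(p)\le b(p)$ and a number $\pi_p$ as follows.
\begin{itemize}
\item[(a)] If $b(p)\ge p^\epsilon$, let $a(p)=b(p)$ and $\pi_p=3/p$.
\item[(b)] If $b(p)<p^\epsilon$ and $t(p)>p^{1/6}$, let $a(p)$ be the least
prime $a$ with $t_a(p)\le p^{1/6}$, and let $\pi_p=3/p$.
\item[(c)] If $b(p)<p^\epsilon$ and $t(p)\le p^{1/6}$, let $a(p)=2$ and
$\pi_p=3t(p)^{-4}$.
\end{itemize}
Condition on the components of $\n$ at primes below $a(p)$. The $2^{n_i}$
are then independent and uniform on cosets of a subgroup of
$\mathbb F_p^*$. Its order is the part of $t(p)$ composed of primes at
least $a(p)$. This order is at least $q_0$. It is at least $p^\epsilon$ in
cases (a) and (b), and it equals $t(p)$ in case (c). Apply Lemma \ref{sp}
with $A=1/\epsilon$. If $q_0\ge t_0$ and $k\ge k_0$, then
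\begin{equation}\label{cond}
\PP\big(B_p\mid\text{components of $\n$ below $a(p)$}\big)\le\pi_p.
\end{equation}

Set $\kappa_p=3/p$ in case (a) and also when $b(p)<q_0$. In cases (b) and
(c) set
$$\kappa_p=C_2\Big(\frac{\log b(p)}{\log a(p)}\Big)^{C_2}\pi_p.$$
The primes of type (b) with $y\le b(p)<y^2$ exceed $y^{1/\epsilon}$. Those
with $2^i\le\log y^2/\log a(p)<2^{i+1}$ satisfy $t_{y'}(p)\le p^{1/6}$ for
$y'=y^{2^{1-i}}\ge a(p)$. By \eqref{ord1} with $A=C_2+1$, their
contribution to $\sum_{Y<p\le2Y}\kappa_p$ is $O(2^{-i}\log y/\log^2Y)$ for
$Y\ge y^{1/\epsilon}$. Summing over $i\ge0$ and dyadic $Y$ gives
$O(\epsilon)$, with an absolute constant.

All primes of type (c) together contribute
$O(\sum_{m\ge q_0}m^{-3}(\log m)^{C_2})$. The primes of type (a) with
$b(p)=q$ are congruent to $1$ modulo $q$, so they contribute
$O(\epsilon^{-1}q^{-1}\log q)$. We can therefore fix $\epsilon$, and then
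$q_0\ge t_0$, so that
\begin{equation}\label{kappa}
\sum_{y\le b(p)<y^2}\kappa_p\le3C_1+1\quad(y\ge2),\qquad
\sum_{b(p)=q}\kappa_p\le\frac12\quad(q\ge q_0).
\end{equation}

We claim that, for large $k$ and all primes $a\le q$,
\begin{equation}\label{ind}
V_a\le30V_q\exp\Big(2\sum_{a\le b(p)<q}\kappa_p\Big).
\end{equation}
The case $a=2$ proves the lemma.

First let $q\le q_0$. The residues $1$ and $2$ are both values of $2^n$, so
$s(\n)$ becomes equidistributed modulo any fixed odd number as
$k\to\infty$. Apart from finitely many $p$, Lemma \ref{sp} gives
$\PP(B_p)\le2/p+t(p)^{-4}$ for all $k\ge k_0$. By \eqref{C1} this majorant
is summable over $b(p)<q_0$. Hence
$$V_q\longrightarrow\prod_{b(p)<q}(1-\beta_p)>0\qquad(k\to\infty),$$
where $\beta_3=2/3$, $\beta_5=4/5$, and $\beta_p=1/p$ otherwise. The primes
$3$ and $5$ contribute at most a factor $15$ to the limit of $V_a/V_q$. So
\eqref{ind} holds for all $a\le q\le q_0$ once $k$ is large.

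Now assume \eqref{ind} for some $q\ge q_0$ and all $a\le q$. The interval
$[a,q)$ is covered by at most $1+\log_2(\log q/\log a)$ intervals
$[y,y^2)$. So \eqref{kappa} gives $V_a\le C_2(\log q/\log a)^{C_2}V_q$. If
$q'$ is the prime after $q$, then \eqref{cond} yields
$$V_q-V_{q'}\le\sum_{b(p)=q}\pi_pV_{a(p)}\le V_q\sum_{b(p)=q}\kappa_p.$$
Since $1-u\ge e^{-2u}$ for $0\le u\le1/2$, we obtain \eqref{ind} for $q'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Take $k\ge3$ as in Lemma \ref{nocover}. By Theorem \ref{lg}, almost all
integers congruent to $2$ modulo $8$ lie in $\cS_{2,k}$. Every other class
modulo $8$ is reached by adding some of $1,2,4$. So $K=k+3$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $k=j$. By Hasse \cite{Ha}, the primes with $t(p)$ odd have Dirichlet
density $7/24$. Among them, those congruent to $3$ modulo $4$ are exactly
the primes $p\equiv7\pmod8$. So the set $\mathcal Q$ of primes
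$p\equiv1\pmod4$ with $t(p)$ odd has density $1/24$.

Let $p\in\mathcal Q$. Then $-1$ is not a power of $2$ modulo $p$, so $p$
never divides $s(\n)$. By \eqref{fp}, $f_p$ is everywhere positive, and
$$f_p(0)=2+O(p^{-1}),\qquad
f_p(u)=1-\frac{1+j\psi(u)}p+O(p^{-2})\quad(p\nmid u).$$
For $p\nmid s$ we have $\sum_{v\bmod p}\psi(v^2-s)=-1$. So the mean of
$f_p(x-s)$ over the non-zero squares $x$ is $1+\psi(s)/p+O(p^{-2})$. Choose
$x\equiv0$ with probability $1/(j+1)$, and otherwise let $x$ be a uniform
non-zero square. The terms in $\psi(s)$ cancel, leaving
$$\E_xf_p(x-s)=1-\frac1{(j+1)p}+O(p^{-2}).$$

Make these choices independently for $p\in\mathcal Q$ up to $y$, and let
$W$ be the product of these primes. The expectation of
$\sigma^{(W)}(x)=\E_\n\prod_{p\mid W}f_p(x-s(\n))$ tends to $0$ as
$y\to\infty$. So we can fix $W$ and $x$ with $\sigma^{(W)}(x)$ as small as
we please.

The members of $\cS_{j,j}$ up to $N$ come from the tuples in \eqref{form}
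with $x_i\le X$ and $2^{n_i}\le N$. There are $O(N)$ such tuples, and the
proportion which fall in the class of $x$ tends to $\sigma^{(W)}(x)/W$.
Since $\delta_{j,j}>0$, we may arrange that the members of $\cS_{j,j}$ in
this class have upper density at most $c_j\delta_{j,j}/(2W)$.

As $f_p>0$ for $p\mid W$, the infimum defining $\delta_{j,j}$ may be taken
over moduli coprime to $W$. By the first step in the proof of Theorem
\ref{lg}, the members of $\cS_{j,j}\cap\A_j$ in any other class modulo $W$
have upper density at most $c_j\delta_{j,j}/W$. The total is at most
$c_j\delta_{j,j}(1-1/(2W))$.
\end{proof}

\section{The integers of the form $b_1^2+b_2^2+2^n$}

In this section $j=0$. A direct calculation gives
$$\gamma_2(h)=|2-3\cdot2^{-v_2(h)}|,\qquad
\gamma_p(h)=\Big(1+\frac1p\Big)\big(1-p^{-v_p(h)-1}\big)\quad(p>2).$$

\begin{Lem}[Estermann \cite{Es}; Chamizo \cite{Ch}]\label{est}
For an absolute constant $c>0$, uniformly for $1\le h\le N^{1/4}$,
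$$\sum_{m\le N}r(m)r(m+h)=\pi^2N\prod_p\gamma_p(h)+O(N^{1-c}).$$
\end{Lem}

When $k=1$, the diagonal terms in $\sum R(m)^2$ have the same order as the
main term. They come from rare large values of $r(m)$, which we discard.
Hooley \cite{Hoo} damped these values for a similar reason.

\begin{Lem}\label{jzero}
The relation \eqref{approx} holds for $j=0$ and all $k\ge1$.
\end{Lem}

\begin{proof}
We may assume $k=1$, since the general case follows by averaging over $k-1$
further translations by powers of $2$. Define $R'$ like $R$, but with
$r_0(m)$ replaced by $0$ when $r_0(m)>L^{0.9}$. We have $r_0\le r/\pi$. The
standard upper bound for sums of multiplicative functions gives
$\sum_{m\le2N}r(m)^{3/2}\ll NL^{\sqrt2-1}$. Hence
$$\sum_m|R(m)-R'(m)|\ll NL^{\sqrt2-1-0.45}=o(N).$$

Write $\langle\cdot\rangle$ for the mean over $1\le m\le N/2$. The diagonal
terms of $\langle R'^2\rangle$ are $O(L^{0.9}/M)=o(1)$. Let $h=2^n-2^{n'}$,
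with $n,n'$ independent and uniform in $(M,2M]$. Lemma \ref{est} gives
$$\langle R'^2\rangle\le\E\,\1_{h\neq0}\prod_p\gamma_p(h)+o(1).$$
For $h\ne0$ and $y\ge2$, the formulas for $\gamma_p$ show that
$$\prod_p\gamma_p(h)\le\prod_{p\le y}\gamma_p(h)
+2\sum_{d\mid h,\ 2\nmid d,\ d>y}\frac{\mu^2(d)}d.$$
The expectation of the finite product tends to
$\|\sigma_y\|_2^2\le\|\sigma\|_2^2$. Using \eqref{rom} and letting
$y\to\infty$, we get $\limsup\langle R'^2\rangle\le\|\sigma\|_2^2$. By $(*)$,
$\langle R'\sigma^{(W)}\rangle\to\|\sigma^{(W)}\|_2^2$. Therefore
$$\limsup_{N\to\infty}\big\langle(R'-\sigma^{(W)})^2\big\rangle
\le\|\sigma\|_2^2-\|\sigma^{(W)}\|_2^2.$$
The right side tends to $0$ as $W=w!\to\infty$.
\end{proof}

The next argument lifts congruences from $p$ to $p^2$. This is where
Wieferich primes enter, as they do in \cite{GS} and \cite[Section 4]{PZ}.

\begin{proof}[Proof of Theorem \ref{two}]
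A positive integer outside $\A_0$ has the form $2^i(4m+3)$. Subtracting
$2^n$ with $n\ge i+2$ preserves this form, so only $n\le i+1$ can occur in a
representation. Sums of two squares have density zero, and the integers
with $i\ge I$ have density at most $2^{-I}$. Thus $\cS_{0,1}\setminus\A_0$
has density zero, and Theorem \ref{lg} gives $\Delta=\delta_{0,1}/2$. By
definition, $\delta_{0,1}=1$ exactly when $\cS_{0,1}$ meets every class with
odd modulus.

Let $\mathcal W$ be the set of Wieferich primes congruent to $3$ modulo
$4$. By Dorais and Klyve \cite{DK}, its only element up to
$P_0=6.7\times10^{15}$ is $3511$. We have $t(3511)=1755$.

Given $x\in\hZ$, we choose a random $n\in\hZ$ one component $n_p$ at a time,
in increasing order of $p$. Call $p$ {\it active} if $p\equiv3\pmod4$,
$p\notin\mathcal W$ and $p\mid x-2^n$. This is decided before $n_p$ is
chosen. If $p$ is not active, choose $n_p$ uniformly in $\Z_p$. If $p$ is
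active, then $2^{t(p)}$ topologically generates $1+p\Z_p$. So there is
$n^*\in\Z_p$ with
$$v_p(x-2^n)=1+v_p(n_p-n^*),$$
and we choose $n_p$ uniformly subject to $v_p(n_p-n^*)=1$. In the end
$x-2^n$ is a sum of two squares in $\Z_p$ for every odd
$p\notin\mathcal W$.

Since $n_5$ is uniform and $5\mid1755$, the probability that
$3511\mid x-2^n$ is at most $1/5$. Also, every residue modulo a prime is a
sum of two squares. Hence $x$ is soluble modulo any odd $W$ which is not
divisible by the square of an element of $\mathcal W\setminus\{3511\}$. This
proves the last assertion.

For the lower bound, let $x$ be uniform in $\hZ$, and let $n,n'$ be two
independent runs of the construction with this $x$. Condition on all
components below $p$. If $p\equiv3\pmod4$, then $p$ is active in both runs
with probability at most $1/p$. In that case $p^e\mid n-n'$ has probability
at most $p^{2-e}/(p-1)$. In every other case it has probability $p^{-e}$.
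So for every $m\ge1$,
$$\PP(m\mid n-n')\le\frac1m\prod_{p\mid m,\ p\equiv3\ (4)}\frac52\le6m^{-3/4}.$$
For the last inequality, note that $\frac52p^{-1/4}>1$ only for
$p=3,7,11,19,23,31$ among the primes $p\equiv 3\pmod 4$. The product of
these six factors is less than $6$.

Put
$$Z(x)=\E_n\prod_{p\in\mathcal W,\ p\le y}\frac{\1_{p\nmid x-2^n}}{1-1/p}.$$
If $Z(x)>0$, then $x$ is soluble modulo every odd $W\le y$. The construction
of $n$ does not use the components of $x$ at $\mathcal W$. So $\E Z=1$ and
$$\E Z^2\le\E\prod_{p\in\mathcal W,\ p\le y}
\Big(1+\frac{\1_{t(p)\mid n-n'}}{p-1}\Big).$$
Chebyshev's inequality, with $y\to\infty$, now gives
\begin{equation}\label{var}
1-\delta_{0,1}\le6\sum_{d>1}\frac1{\phi(d)t(d)^{3/4}},
\end{equation}
where $d$ runs over the squarefree products of primes in $\mathcal W$.

The term $d=3511$ is less than $1.1\times10^{-6}$. Let $\mathcal E(T)$ be the
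sum of $1/\phi(d)$ over those $d>1$ with $3511\nmid d$ and $t(d)\le T$. Each
prime involved satisfies $p^2\mid2^{t(p)}-1$ and $p^2>2^{100}$, so there are
at most $T^2/100$ of them. They exceed $P_0$ and differ by at least $4$.
With $T_0=4\times10^8$, the sum of $1/(p-1)$ over them is therefore at most
$\frac14\log(1+T^2/T_0^2)$. Hence
$$\mathcal E(T)\le\Big(1+\frac{T^2}{T_0^2}\Big)^{1/4}-1
\le\min\Big\{\frac{T^2}{4T_0^2},\Big(\frac T{T_0}\Big)^{1/2}\Big\}.$$
The terms of the sum in \eqref{var} with $3511\nmid d$ add up to
$$\frac34\int_0^\infty\mathcal E(T)T^{-7/4}\,dT\le3.15\,T_0^{-3/4}
<1.2\times10^{-6}.$$
The remaining terms, with $3511\mid d$ and $d>3511$, add up to at most
$1/3510$ of this. Thus $1-\delta_{0,1}<2\times10^{-5}$, and $\Delta>0.49999$.
\end{proof}

We also obtain an estimate for Platt and Trudgian's question on two powers.

\begin{Cor}
The positive integers which are not sums of two squares and at most two
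powers of $2$ have upper density less than $2\times10^{-5}$.
\end{Cor}

\begin{proof}
The map $2^i(4m+3)\mapsto2^i(4m+1)$ subtracts a power of $2$ and sends the
complement of $\A_0$ injectively into $\A_0$. So the number of exceptions
up to $N$ is at most twice the number of elements of
$\A_0\setminus\cS_{0,1}$ up to $N$. That set has density
$(1-\delta_{0,1})/2$.
\end{proof}

We have not computed the constant $K$. By Theorem \ref{lg}, a positive
answer to the following question, which concerns congruences only, would
give $K\le6$.

\begin{Prob}
Is $\delta_{2,3}=1$?
\end{Prob}

\begin{thebibliography}{99}
\bibitem{BBMST} P. Balister, B. Bollob\'as, R. Morris, J. Sahasrabudhe and
M. Tiba, {\it On the Erd\H os covering problem: the density of the uncovered
set}, Invent. Math. {\bf228} (2022), 377--414.
\bibitem{BGK} J. Bourgain, A. A. Glibichuk and S. V. Konyagin, {\it Estimates
for the number of sums and products and for exponential sums in fields of
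prime order}, J. London Math. Soc. {\bf73} (2006), 380--398.
\bibitem{Bu} R. Burns, {\it Representing numbers as the sum of squares and
powers in the ring $\Z_n$}, arXiv:1708.03930.
\bibitem{Ch} F. Chamizo, {\it Correlated sums of $r(n)$}, J. Math. Soc. Japan
{\bf51} (1999), 237--252.
\bibitem{Cr} R. C. Crocker, {\it On the sum of two squares and two powers of
$k$}, Colloq. Math. {\bf112} (2008), 235--267.
\bibitem{DK} F. G. Dorais and D. Klyve, {\it A Wieferich prime search up to
$6.7\times10^{15}$}, J. Integer Seq. {\bf14} (2011), Article 11.9.2.
\bibitem{Er} P. Erd\H os, {\it On integers of the form $2^k+p$ and some
related problems}, Summa Brasil. Math. {\bf2} (1950), 113--123.
\bibitem{Es} T. Estermann, {\it An asymptotic formula in the theory of
numbers}, Proc. London Math. Soc. {\bf34} (1932), 280--292.
\bibitem{Ga} P. X. Gallagher, {\it Primes and powers of $2$}, Invent. Math.
{\bf29} (1975), 125--142.
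\bibitem{GS} A. Granville and K. Soundararajan, {\it A binary additive problem
of Erd\H os and the order of $2$ mod $p^2$}, Ramanujan J. {\bf2} (1998),
283--298.
\bibitem{Ha} H. Hasse, {\it \"Uber die Dichte der Primzahlen $p$, f\"ur die
eine vorgegebene ganzrationale Zahl $a\ne0$ von gerader bzw.\ ungerader Ordnung
mod.\ $p$ ist}, Math. Ann. {\bf166} (1966), 19--23.
\bibitem{Hoo} C. Hooley, {\it On the intervals between numbers that are sums
of two squares}, Acta Math. {\bf127} (1971), 279--297.
\bibitem{Ho} B. Hough, {\it Solution of the minimum modulus problem for
covering systems}, Ann. of Math. {\bf181} (2015), 361--382.
\bibitem{Le} J. Leng, {\it Improved quadratic Gowers uniformity for the
M\"obius function}, arXiv:2212.09635.
\bibitem{LLZ} J. Y. Liu, M. C. Liu and T. Zhan, {\it Squares of primes and
powers of $2$}, Monatsh. Math. {\bf128} (1999), 283--313.
\bibitem{PZ} H. Pan and W. Zhang, {\it On the integers of the form
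$p^2+b^2+2^n$ and $b_1^2+b_2^2+2^{n^2}$}, arXiv:0812.1259.
\bibitem{PT} D. Platt and T. Trudgian, {\it On the sum of two squares and at
most two powers of $2$}, arXiv:1610.01672.
\bibitem{Re} X. M. Ren, {\it On exponential sums over primes and application
in Waring--Goldbach problem}, Sci. China Ser. A {\bf48} (2005), 785--797.
\bibitem{Ri} G. J. Rieger, {\it \"Uber die Summe aus einem Quadrat und einem
Primzahlquadrat}, J. Reine Angew. Math. {\bf231} (1968), 89--100.
\bibitem{Ro} N. P. Romanoff, {\it \"Uber einige S\"atze der additiven
Zahlentheorie}, Math. Ann. {\bf109} (1934), 668--678.
\bibitem{Sh} I. D. Shkredov, {\it Some remarks on the asymmetric sum--product
phenomenon}, arXiv:1705.09703.
\bibitem{Va} R. C. Vaughan, {\it The Hardy--Littlewood Method}, 2nd ed.,
Cambridge University Press, 1997.
\bibitem{Wa} X. Wang, {\it A short proof of a theorem of Pan and Zhang},
arXiv:2609.37508.
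\bibitem{Lag} {\it Lagrange's four-square theorem with two prime and two
almost prime variables}, preprint (2026), arXiv:2612.17112.
\bibitem{Four} {\it Sums of four squares of primes}, preprint (2026),
arXiv:2612.18845.
\end{thebibliography}

\end{document}
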